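# Data-Driven Stabilization Using Prior Knowledge on the System Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider data-driven stabilization of linear time-invariant systems when an arbitrary set of entries of the system matrices is known in advance, possibly together with controllability or stabilizability. For noise-free data, we give a necessary and sufficient condition for the existence of a controller that stabilizes every system compatible with the data and this knowledge. The condition can be checked in polynomial time, it shows that dynamic linear controllers achieve no more than static gains, and it leads to linear matrix inequalities for the gain. It can hold with a single sample in any dimension, and without a common Lyapunov function. For noisy data, a version of the condition is necessary at every noise level and sufficient for small noise. Finally, we show that the independence of the unknown entries is essential. If pairs of them may be known to be equal, then informativity is $\exists\mathbb R$-hard to decide for static gains and undecidable for dynamic controllers.

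## I. Introduction

A stabilizing feedback can be computed from measured trajectories without identifying a model first [1]. The informativity framework [2] determines when this is possible, by asking for one controller that stabilizes all systems explaining the data. The answer is a linear matrix inequality (LMI), both for noise-free data [2] and, if a common Lyapunov function is required, for noisy data [3]. In these results all entries of the system matrices are unknown, and at least as many samples as states are needed.

Usually, much more is known. The topology of a network fixes zero entries, and delays or kinematic relations fix entire rows. Such knowledge can be included in sufficient LMI conditions by means of multipliers [5]. Exact conditions are available for particular kinds of knowledge. Shakouri, van Waarde, Baltussen, and Heemels [4], whose work is our starting point, settled the cases where the system is known to be controllable or stabilizable. Lin and Huang [6] settled the case where the input matrix is known. Zhang et al. [7] studied the analysis of controllability and stability under affine constraints, and showed that some of these questions are NP-hard. Further work with partially known parameters is reviewed in [4], [7]. To our knowledge, no necessary and sufficient condition for stabilization has been given for an arbitrary pattern of known entries.

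The difficulty is that, in [2] and [6], a suitable gain produces the same closed loop for all consistent systems. With a general pattern, each row is uncertain in its own directions, and the closed loop may depend on parameters that the data leave unbounded. Stabilization against arbitrarily large parameters is also a classical topic in robust control; see [8] for single-input continuous-time systems in a standard form.

This paper solves the noise-free problem for every pattern of known entries, with or without knowledge of controllability or stabilizability. Our results are as follows.

- Informativity is equivalent to an elimination test on the rows of the system, which runs in polynomial time (Theorem 6).
- For noisy data, the test decides whether any positive level of uncertainty can be tolerated (Theorem 7). A gain is computed from LMIs (Proposition 9).
- The problem becomes intractable, and undecidable for dynamic controllers, once two unknown entries may be known to be equal (Theorem 16).

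Several tools are borrowed. We use stabilizability subspaces from geometric control [9], nested as in triangular decoupling [10]. The necessity proof combines the unbounded-perturbation argument of [2], [4] with the idea behind the transfer graph of Corfmat and Morse [11]. The elimination resembles the color change rule for strong structural controllability [12]. Undecidability rests on a theorem of Denef [14].

*Notation.* We write $[n]=\{1,\dots,n\}$, and $e_i$ is the $i$th unit vector. The pseudoinverse of $M$ is $M^\dagger$, and $M>0$ means that $M$ is symmetric positive definite. A square matrix is Schur if its eigenvalues lie in the open unit disc. The reachable subspace of $(A,B)$ is $\mathcal R(A,B)$. A pair $(x,u)$ is regarded as a column vector in $\mathbb R^{n+m}$. An intersection of no subspaces is the whole space.

## II. Problem Formulation

The true system is
$$x(t+1)=A_{\rm true}x(t)+B_{\rm true}u(t)+w(t),$$
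with state $x(t)\in\mathbb R^n$, input $u(t)\in\mathbb R^m$, and noise $w(t)\in\mathbb R^n$. We identify a system $(A,B)$ with the matrix $M=[A\ \ B]\in\mathcal M:=\mathbb R^{n\times(n+m)}$. The data $\mathcal D$ consist of
$$X_-=[x(0)\cdots x(T-1)],\quad X_+=[x(1)\cdots x(T)],\quad U_-=[u(0)\cdots u(T-1)],$$
and we put $Z=\begin{bmatrix}X_-\\U_-\end{bmatrix}$. The noise satisfies $\sum_{t=0}^{T-1}w_i(t)^2\le\varepsilon_i^2$ for known $\varepsilon_i\ge0$. Hence, the data-consistent systems form the set
$$\Sigma_{\mathcal D}=\{M\in\mathcal M\mid \|e_i^\top(X_+-MZ)\|\le\varepsilon_i\text{ for all }i\in[n]\}.$$
The data are *noise-free* if all $\varepsilon_i$ are zero.

### A. Recap of data informativity

Besides gains $u=Kx$, we allow controllers of any finite order,
$$\xi(t+1)=A_c\xi(t)+B_cx(t),\qquad u(t)=C_c\xi(t)+D_cx(t).\tag{1}$$
Such a controller *stabilizes* $M$ if the matrix
$$M_{\rm cl}=\begin{bmatrix}A+BD_c&BC_c\\B_c&A_c\end{bmatrix}$$
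is Schur. Prior knowledge is a set $\Sigma_{\rm pk}\subseteq\mathcal M$ containing $M_{\rm true}$.

**Definition 1** (cf. [4, Def. 3]). The data are *$\Sigma_{\rm pk}$-informative for stabilization* if one gain $K$ stabilizes all systems in $\Sigma_{\mathcal D}\cap\Sigma_{\rm pk}$. They are *$\Sigma_{\rm pk}$-informative for dynamic stabilization* if one controller (1) does so.

Let $\Sigma_{\rm cont}$ and $\Sigma_{\rm stab}$ be the sets of controllable and of stabilizable systems. Both are open. The following is known.

**Proposition 2** ([2, Thm. 17], [4, Thms. 5, 14, 15]). *Let the data be noise-free and $M_{\rm true}\in\Sigma_{\rm pk}$. For $\Sigma_{\rm pk}=\mathcal M$ or $\Sigma_{\rm cont}$, the data are $\Sigma_{\rm pk}$-informative for stabilization if and only if some $\Theta$ satisfies*
$$\begin{bmatrix}X_-\Theta&X_+\Theta\\ \Theta^\top X_+^\top&X_-\Theta\end{bmatrix}>0.\tag{2}$$
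*For $\Sigma_{\rm pk}=\Sigma_{\rm stab}$, they are informative if and only if either (2) is feasible, or $\operatorname{rank}X_-<n$, $\operatorname{im}X_+\subseteq\operatorname{im}X_-$, and $\operatorname{im}Z=\operatorname{im}X_-\times\mathbb R^m$.*

### B. Data-driven stabilization using structural knowledge

Given $M^0\in\mathcal M$ and $E_i\in\mathbb R^{s_i\times(n+m)}$, define
$$\Sigma_{\rm str}=\Big\{M^0+\sum_{i=1}^ne_i\theta_iE_i\ \Big|\ \theta_i\in\mathbb R^{1\times s_i}\Big\}.$$
Every pattern of known entries has this form, with $E_i$ selecting the unknown entries of row $i$. Linear relations within a row, such as known row sums, are covered too. A fully known row has $s_i=0$. We study the prior knowledge
$$\Sigma_{\rm pk}=\Sigma_{\rm str}\cap\Sigma_{\rm prop},\qquad \Sigma_{\rm prop}\in\{\mathcal M,\Sigma_{\rm cont},\Sigma_{\rm stab}\}.\tag{3}$$

**Example 3.** Let $n\ge3$, and write $x^+$ for the next state. Consider
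$$x_1^+=ax_1+x_n+u,\qquad x_j^+=x_{j-1}\ \ (1<j<n),\qquad x_n^+=c_1x_1+\dots+c_{n-1}x_{n-1},$$
where $a$ and the $c_j$ are unknown. Take the single sample $x(0)=(1,\dots,1,0)$, $u(0)=0$, $x(1)=(2,1,\dots,1)$. Without noise, it reveals only that $a=2$ and $\sum_j c_j=1$. Still, $u=-2x_1-x_n$ makes every consistent closed loop strictly lower triangular. This gain remains stabilizing under noise as long as $\varepsilon_1<1$.

In contrast, identification needs $n-1$ samples and (2) needs $n$. Moreover, no gain admits a common quadratic Lyapunov function, because the last row of the closed loop is unbounded.

**Problem 1.** For the prior knowledge (3), characterize informativity for stabilization and for dynamic stabilization, and compute a controller when one exists.

## III. Known Entries as Prior Knowledge

### A. Necessary and sufficient conditions

Put $Z_i=E_iZ$. A least-squares estimate within $\Sigma_{\rm str}$ is
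$$\hat M=[\hat A\ \ \hat B]=M^0+\sum_ie_ie_i^\top(X_+-M^0Z)Z_i^\dagger E_i .$$
Define $\rho_i\ge0$ by $\rho_i^2=\varepsilon_i^2-\|e_i^\top(X_+-\hat MZ)\|^2$. For $\tau\in[0,1]$, let
$$\Sigma(\tau)=\Big\{\hat M+\sum_ie_i\delta_iE_i\ \Big|\ \|\delta_iZ_i\|\le\tau\rho_i\text{ for all }i\Big\}.\tag{4}$$
The $i$th residual is orthogonal to the rows of $Z_i$, so
$$\Sigma_{\mathcal D}\cap\Sigma_{\rm str}=\Sigma(1).$$
Decreasing $\tau$ amounts to tightening the noise bounds, and $\Sigma(0)$ is the set of all least-squares estimates. For noise-free data, $\Sigma(\tau)$ does not depend on $\tau$. Formula (4) remains valid if $\hat M$ is replaced by another element of $\Sigma(0)$. From now on, $\hat M$ denotes any such element.

With each row, we associate two subspaces $\mathcal L_i\subseteq\mathcal K_i$ of $\mathbb R^{n+m}$:
$$\mathcal K_i=\{g\mid E_ig\in\operatorname{im}Z_i\},\qquad \mathcal L_i=\begin{cases}\mathcal K_i&\text{if }\rho_i=0,\\ \ker E_i&\text{if }\rho_i>0.\end{cases}$$
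For $(x,u)\in\mathcal L_i$, all consistent systems predict the same value of $x_i^+$. For $(x,u)\in\mathcal K_i$, their predictions form a bounded set. For $J\subseteq S\subseteq[n]$, put
$$\mathcal K(S,J)=\bigcap_{i\in J}\mathcal K_i\ \cap\bigcap_{i\in S\setminus J}\mathcal L_i .$$
Finally, for a subspace $\mathcal K\subseteq\mathbb R^{n+m}$, let $\mathcal V(\mathcal K)$ be the subspace of all $x(0)$ for which some input achieves
$$x(t+1)=\hat Ax(t)+\hat Bu(t),\qquad (x(t),u(t))\in\mathcal K\ \text{ for all }t\ge0,\qquad x(t)\to0 .$$

**Definition 4.** A nonempty set $J\subseteq S$ is *removable from $S$* if $e_j\in\mathcal V(\mathcal K(S,J))$ for all $j\in J$. An *elimination sequence* is a list $J_1,\dots,J_\ell$, with $\ell\geq 0$, in which $J_k$ is removable from $S_k$, where $S_1=[n]$ and $S_{k+1}=S_k\setminus J_k$. It is *complete* if nothing is removable from $S_{\ell+1}$.

For noise-free data, rows can be removed one at a time. Row $j$ is removable if the state $e_j$ can be steered to the origin along a trajectory on which the data predict all remaining rows exactly.

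**Lemma 5.** *All complete elimination sequences end with the same set $S^*:=S_{\ell+1}$.*

*Proof.* Let $S'$ be the final set of one complete sequence, and let $J_1,\dots,J_\ell$ be another. Suppose that $J_k$ is the first set that meets $S'$. Then $S'\subseteq S_k$, so $\mathcal K(S_k,J_k)\subseteq\mathcal K(S',J_k\cap S')$. Hence $J_k\cap S'$ is removable from $S'$, a contradiction. Thus $S'\subseteq S_{\ell+1}$, and equality follows by symmetry. ∎

We say that the data *pass the elimination test* if
$$\begin{cases}S^*=\varnothing,&\text{for }\Sigma_{\rm prop}=\mathcal M\text{ or }\Sigma_{\rm cont},\\ \mathcal R(\hat A,\hat B)\times\mathbb R^m\subseteq\mathcal L_i\ \text{ for all }i\in S^*,&\text{for }\Sigma_{\rm prop}=\Sigma_{\rm stab}.\end{cases}\tag{5}$$
Our main result is the following.

**Theorem 6.** *Let the data be noise-free, and let $\Sigma_{\rm pk}$ be given by (3) with $M_{\rm true}\in\Sigma_{\rm pk}$. The following statements are equivalent:*

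*(a) The data are $\Sigma_{\rm pk}$-informative for stabilization.*

*(b) The data are $\Sigma_{\rm pk}$-informative for dynamic stabilization.*

*(c) The data pass the elimination test.*

*If $\mathcal D$, $M^0$, and the $E_i$ are rational, these statements can be decided in polynomial time.*

Thus, whatever the pattern, knowledge of controllability is of no use. Knowledge of stabilizability helps exactly when some rows cannot be removed, but the input cannot excite their uncertainty. The next theorem covers noisy data. Its hypothesis always holds for $\Sigma_{\rm prop}=\mathcal M$.

**Theorem 7.** *Suppose that $\Sigma(0)\cap\Sigma_{\rm prop}\ne\varnothing$. The following statements are equivalent:*

*(a) For some $\tau\in(0,1]$, one gain stabilizes all systems in $\Sigma(\tau)\cap\Sigma_{\rm prop}$.*

*(b) For some $\tau\in(0,1]$, one controller (1) stabilizes all these systems.*

*(c) The data pass the elimination test.*

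*In particular, (c) is necessary for $\Sigma_{\rm pk}$-informativity at every noise level.*

In Example 3, the input $u=-1$ sends $e_n$ to the origin in one step, and $(e_n,-1)\in\ker E_i$ for all $i$. Hence $J_1=\{n\}$ is removable. The other rows have $\mathcal K_i=\mathbb R^{n+1}$ and are removed next.

**Remark 8.** Without structure and noise, $\mathcal K_i=\mathcal L_i=\operatorname{im}Z$. Then $S^*=\varnothing$ means $\mathcal V(\operatorname{im}Z)=\mathbb R^n$, and the alternative offered by stabilizability is $\mathcal R(\hat A,\hat B)\times\mathbb R^m\subseteq\operatorname{im}Z$. This restates Proposition 2, in a form that also holds for data from several trajectories.

With structure, the successive removals matter. Suppose that a gain $K$ admits a common quadratic Lyapunov function on $\Sigma(1)$. Then the closed-loop matrices are bounded, so the graph of $K$ lies in every $\mathcal K_i$. Hence all rows are removable at once. Designs based on such a function therefore miss every case that needs more than one step.

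### B. Computing a stabilizing gain

Fix a complete elimination sequence and put $J_{\ell+1}=\varnothing$. Let $\mathcal V_0=\{0\}$ and, for $k\in[\ell+1]$,
$$\mathcal V_k=\mathcal V(\mathcal K(S_k,J_k)),\qquad \mathcal G_k=\{(x,u)\in\mathcal K(S_k,J_k)\mid x\in\mathcal V_k,\ \hat Ax+\hat Bu\in\mathcal V_k\}.$$
Since $\mathcal L_i\subseteq\mathcal K_i$, the subspaces $\mathcal K(S_k,J_k)$, $\mathcal V_k$, and $\mathcal G_k$ all increase with $k$. Let $n_k=\dim\mathcal V_k-\dim\mathcal V_{k-1}$. Indices with $n_k=0$ are skipped in the following construction.

Let the columns of $G_k$ be a basis of $\mathcal G_k$. Choose $\Pi_k\in\mathbb R^{n_k\times n}$ with $\mathcal V_k\cap\ker\Pi_k=\mathcal V_{k-1}$, and define
$$X_k^-=\Pi_k[I\ \ 0]G_k,\qquad X_k^+=\Pi_k\hat MG_k .$$
Let $R_k$ be the vertical stack of the matrices $\rho_iZ_i^\dagger E_iG_k$, $i\in J_k$. Consider the LMI
$$\begin{bmatrix}P_k-\sum_{i\in J_k}d_i\Pi_ke_ie_i^\top\Pi_k^\top&X_k^+\Theta_k&0\\ (X_k^+\Theta_k)^\top&P_k&\tau(R_k\Theta_k)^\top\\ 0&\tau R_k\Theta_k&D_k\end{bmatrix}>0\tag{6}$$
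in the variables $\Theta_k$ and $d_i$, where $P_k=X_k^-\Theta_k$ and $D_k=\operatorname{diag}(d_iI_T)_{i\in J_k}$. For noise-free data, $R_k=0$ and (6) reduces to an LMI of the form (2). The scalars $d_i$ are multipliers as in [5].

Given solutions of (6), partition
$$G_k\Theta_kP_k^{-1}=\begin{bmatrix}\mathsf X_k\\ \mathsf U_k\end{bmatrix}.$$
Since $\Pi_k\mathsf X_k=I$, the columns of $\mathsf X_1,\dots,\mathsf X_k$ form a basis of $\mathcal V_k$. Hence there is a $K$ such that
$$K\mathsf X_k=\mathsf U_k\quad\text{for all }k.\tag{7}$$

**Proposition 9.** *The following statements hold:*

*(a) The LMIs (6) are feasible for all sufficiently small $\tau\ge0$. For noise-free data, they are feasible for every $\tau$.*

*(b) Let $K$ be obtained from (6) and (7), and let $M\in\Sigma(\tau)$. Then $\begin{bmatrix}I\\K\end{bmatrix}\mathcal V_k\subseteq\mathcal G_k$ and $M\mathcal G_k\subseteq\mathcal V_k$ for all $k$. Moreover, the restriction of $A+BK$ to $\mathcal V_{\ell+1}$ is Schur.*

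*(c) If, in addition, (5) holds, then $K$ stabilizes all systems in $\Sigma(\tau)\cap\Sigma_{\rm prop}$.*

*Proof.* (a) Each point of $\mathcal V_k$ starts a trajectory of $\hat M$ that converges to zero and has its pairs in $\mathcal K(S_k,J_k)$. Every tail of it has the same properties, so all its pairs lie in $\mathcal G_k$. In particular, $X_k^-$ has full row rank.

Let $\Psi$ be a right inverse of $X_k^-$, and let the columns of $N$ span $\ker X_k^-$. Along such a trajectory, $\bar x=\Pi_kx$ satisfies $\bar x^+=X_k^+\Psi\bar x+X_k^+N\nu$ for some signal $\nu$. Every initial value of $\bar x$ can thus be driven to zero asymptotically, so $(X_k^+\Psi,X_k^+N)$ is stabilizable.

Consequently, $X_k^-$ has a right inverse $\Psi'$ for which $X_k^+\Psi'$ is Schur. Choose $P>0$ with $P-(X_k^+\Psi')P(X_k^+\Psi')^\top>0$. Then $\Theta_k=\Psi'P$ and small $d_i>0$ solve (6) whenever $\tau R_k=0$. By continuity, they also solve it for small $\tau$.

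(b) The first inclusion follows from (7), since the $\mathcal G_k$ increase. Write $M$ as in (4), and let $g\in\mathcal G_k$. Then
$$Mg=\hat Mg+\sum_ie_i\delta_iE_ig .$$
The terms with $i\in S_k\setminus J_k$ vanish because $g\in\mathcal L_i$. All other indices lie in $J_1\cup\dots\cup J_k$, and for these $e_i\in\mathcal V_k$. This proves the second inclusion. Thus each $\mathcal V_k$ is invariant under $A+BK$.

The map induced on $\mathcal V_k/\mathcal V_{k-1}$ is represented by $\Pi_kMG_k\Theta_kP_k^{-1}$. Rows removed before step $k$ do not contribute, because they satisfy $\Pi_ke_i=0$. For $i\in J_k$, we have $E_iG_k=Z_iZ_i^\dagger E_iG_k$, and $\delta_iZ_i=\tau\rho_i\eta_i$ for a row vector $\eta_i$ with $\|\eta_i\|\le1$. Let $L$ be the block row with blocks $\Pi_ke_i\eta_i$, $i\in J_k$. Then
$$\Pi_kMG_k=X_k^++\tau LR_k,\qquad LD_kL^\top\le\sum_{i\in J_k}d_i\Pi_ke_ie_i^\top\Pi_k^\top .$$
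Multiplying (6) by $\begin{bmatrix}I&0&L\\0&I&0\end{bmatrix}$ on the left and by its transpose on the right gives
$$\begin{bmatrix}P_k&\Pi_kMG_k\Theta_k\\(\Pi_kMG_k\Theta_k)^\top&P_k\end{bmatrix}>0 .$$
Hence each induced map is Schur, and so is the restriction to $\mathcal V_{\ell+1}$.

(c) If $S^*=\varnothing$, then $\mathcal V_{\ell+1}$ contains every $e_j$, and the claim follows from (b).

Now let $\Sigma_{\rm prop}=\Sigma_{\rm stab}$, so that $\mathcal R(\hat A,\hat B)\times\mathbb R^m\subseteq\mathcal K(S^*,\varnothing)$. Every state in $\mathcal R(\hat A,\hat B)$ can be steered to zero within this subspace. Hence $\operatorname{im}\hat B\subseteq\mathcal V_{\ell+1}$ and $\{0\}\times\mathbb R^m\subseteq\mathcal G_{\ell+1}$. Together with (b), this gives
$$\mathcal G_{\ell+1}=\mathcal V_{\ell+1}\times\mathbb R^m,\qquad A\mathcal V_{\ell+1}+\operatorname{im}B\subseteq\mathcal V_{\ell+1}\quad\text{for all }M\in\Sigma(\tau).\tag{8}$$
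So the map induced by $A+BK$ on $\mathbb R^n/\mathcal V_{\ell+1}$ does not depend on $K$. It is therefore Schur if $M$ is stabilizable. ∎

Solving (6) with $\tau=1$ certifies informativity at the actual noise level. The proposition also shows that the choice of the estimate is irrelevant.

**Lemma 10.** *Neither $S^*$ nor the validity of (5) depends on the choice of $\hat M\in\Sigma(0)$.*

*Proof.* Let $M\in\Sigma(0)$, and apply Proposition 9 with $\tau=0$. For $j\in J_k$, the trajectory of $M$ from $e_j$ under $u=Kx$ converges to zero, and its pairs lie in $\mathcal G_k\subseteq\mathcal K(S_k,J_k)$. Hence a complete elimination sequence for $\hat M$ is an elimination sequence for $M$. Extending it to a complete one shows that the set $S^*$ of $M$ is contained in that of $\hat M$. By symmetry, they are equal.

If the second condition in (5) holds for $\hat M$, then (8) gives $\mathcal R(A,B)\times\mathbb R^m\subseteq\mathcal G_{\ell+1}\subseteq\mathcal K(S^*,\varnothing)$. So it holds for $M$ too. ∎

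### C. Necessity of the elimination test

**Proposition 11.** *Let $\tau>0$ and $\hat M\in\Sigma(0)\cap\Sigma_{\rm prop}$. If a controller (1) stabilizes all systems in $\Sigma(\tau)\cap\Sigma_{\rm prop}$, then (5) holds.*

The proof uses the transfer matrices
$$H(M)=\begin{bmatrix}I&0\\D_c&C_c\end{bmatrix}(zI-M_{\rm cl})^{-1}\begin{bmatrix}I\\0\end{bmatrix},\qquad F(M)=\begin{bmatrix}(zI-A)^{-1}B\\I\end{bmatrix},$$
expanded in powers of $z^{-1}$. The coefficients of $H(M)e_j$ are the pairs $(x(t),u(t))$ of the closed loop started at $(x,\xi)=(e_j,0)$. The columns of the coefficients of $F(M)$ span $\mathcal R(A,B)\times\mathbb R^m$.

Let $v$ be a row vector, and let $\partial$ denote the derivative with respect to $M$ in the direction $e_iv$. Differentiating the resolvent gives
$$\partial H=He_i\cdot vH,\qquad \partial\big[(zI-A)^{-1}B\big]=(zI-A)^{-1}e_i\cdot vF.\tag{9}$$
The matrix determinant lemma gives
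$$\det\big(zI-(M+te_iv)_{\rm cl}\big)=\det(zI-M_{\rm cl})\,\big(1-t\,vH(M)e_i\big).\tag{10}$$
The characteristic polynomials of Schur matrices of a given size have bounded coefficients. So (10) yields the following fact.

> $(*)$ If the controller stabilizes $M+te_iv$ for all but finitely many $t\in\mathbb R$, then $vH(M)e_i=0$.

To apply $(*)$, we need lines that essentially stay within the prior knowledge.

**Lemma 12.** *Let $M\in\Sigma_{\rm prop}$, $i\in[n]$, and $v\in\mathbb R^{1\times(n+m)}$. If $\Sigma_{\rm prop}=\Sigma_{\rm stab}$, assume also that $vF(M)\ne0$. Then $M+te_iv\in\Sigma_{\rm prop}$ for all but finitely many $t$.*

*Proof.* The case $\mathcal M$ is trivial. For $\Sigma_{\rm cont}$, some maximal minor of the controllability matrix is a nonzero polynomial in $t$, as in [4, Lem. 7].

For $\Sigma_{\rm stab}$, suppose that $M+te_iv$ is not stabilizable. By the Hautus test, there are $|\lambda|\ge1$ and a nonzero complex row vector $\omega$ with
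$$\omega[\lambda I-A\ \ \ {-B}]=t(\omega e_i)v .$$
Since $M$ is stabilizable, $[\lambda I-A\ \ \ {-B}]$ has full row rank. Thus $t(\omega e_i)\ne0$, and we may scale $\omega$ so that $t(\omega e_i)=1$.

If $\lambda$ is not an eigenvalue of $A$, multiplying by $F(M)$ at $z=\lambda$ shows that $vF(M)$ vanishes there. This leaves finitely many values of $\lambda$. Each of them determines $\omega$, by the full row rank, and therefore determines $t$. ∎

*Proof of Proposition 11.* Let $\mathcal N_i$ and $\mathcal S_i$ be the spaces of row vectors that annihilate $\mathcal K_i$ and $\mathcal L_i$, respectively. Then $\mathcal N_i=\{\delta E_i\mid\delta Z_i=0\}$. The space $\mathcal S_i$ equals $\mathcal N_i$ if $\rho_i=0$, and it is the row space of $E_i$ otherwise. Put
$$\mathcal A=\hat M+\sum_ie_i\mathcal S_i .$$
By (4), $\Sigma(\tau)+e_i\mathcal N_i=\Sigma(\tau)$. Moreover, $\Sigma(\tau)\cap\Sigma_{\rm prop}$ contains a relatively open neighborhood $\mathcal O$ of $\hat M$ in $\mathcal A$.

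We regard the entries of $H$ and $F$ as power series in $z^{-1}$ whose coefficients are polynomial functions on $\mathcal A$. Such series form an integral domain. Let $\mathcal H_j\subseteq\mathbb R^{n+m}$ be the span of all coefficients of $H(M)e_j$, over all $M\in\mathcal A$. A row vector $a$ annihilates $\mathcal H_j$ if and only if $aHe_j=0$.

*Step 1: If $\mathcal H_j\not\subseteq\mathcal L_i$, then $\mathcal H_i\subseteq\mathcal H_j$.*

Choose $v\in\mathcal S_i$ with $vHe_j\ne0$, and let $a$ annihilate $\mathcal H_j$. Differentiating $aHe_j=0$ in the direction $e_iv$ gives $aHe_i\cdot vHe_j=0$, by (9). Hence $aHe_i=0$, so $a$ annihilates $\mathcal H_i$.

*Step 2: The relevant rows.*

If $\Sigma_{\rm prop}\ne\Sigma_{\rm stab}$, put $\mathcal I=[n]$. Otherwise, put
$$\bar{\mathcal R}=\sum_{M\in\mathcal A}\mathcal R(A,B),\qquad \mathcal I=\{i\mid\bar{\mathcal R}\times\mathbb R^m\not\subseteq\mathcal L_i\}.$$
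In the latter case, we claim that
$$\mathcal H_j\subseteq\bar{\mathcal R}\times\mathbb R^m\quad\text{for all }j\in\mathcal I.\tag{11}$$

Let $i\in\mathcal I$, and choose $v\in\mathcal S_i$ with $vF\ne0$. If $a$ annihilates $\bar{\mathcal R}$, then $a(zI-A)^{-1}B=0$ on $\mathcal A$. By (9), $a(zI-A)^{-1}e_i=0$, so $ae_i=0$. Hence $e_i\in\bar{\mathcal R}$.

Next, let $M,M'\in\mathcal A$ and $g\in\mathcal R(A',B')\times\mathbb R^m$. Then $Mg=M'g+\sum_ie_iv_ig$ with $v_i\in\mathcal S_i$, and $v_ig=0$ for $i\notin\mathcal I$. Hence $Mg\in\bar{\mathcal R}$. These vectors $g$ span $\bar{\mathcal R}\times\mathbb R^m$, so no input can drive the state of $M$ out of $\bar{\mathcal R}$. This proves (11).

In all cases, therefore, $j\in\mathcal I$ and $\mathcal H_j\not\subseteq\mathcal L_i$ imply $i\in\mathcal I$.

*Step 3: $\mathcal H_j\subseteq\mathcal K_j$ for all $j\in\mathcal I$.*

Suppose that $vHe_j\ne0$ for some $v\in\mathcal N_j$. If $\Sigma_{\rm prop}=\Sigma_{\rm stab}$, then (11) implies $vF\ne0$ as well. A nonzero polynomial cannot vanish on all of $\mathcal O$. So there is an $M\in\mathcal O$ with $vH(M)e_j\ne0$ and, in the case of $\Sigma_{\rm stab}$, also $vF(M)\ne0$.

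The line $M+te_jv$ lies in $\Sigma(\tau)$. By Lemma 12, all but finitely many of its points lie in $\Sigma_{\rm prop}$. This contradicts $(*)$.

*Step 4: $S^*\cap\mathcal I=\varnothing$.*

Suppose not. Choose $j\in S^*\cap\mathcal I$ with $\dim\mathcal H_j$ minimal, and put
$$J=\{j\}\cup\{i\in S^*\mid\mathcal H_j\not\subseteq\mathcal L_i\}.$$
By Steps 1 and 2, each $i\in J$ belongs to $S^*\cap\mathcal I$ and satisfies $\mathcal H_i\subseteq\mathcal H_j$. By minimality, $\mathcal H_i=\mathcal H_j$. Step 3 then gives $\mathcal H_j\subseteq\mathcal K_i$ for $i\in J$. For $i\in S^*\setminus J$, we have $\mathcal H_j\subseteq\mathcal L_i$ by the definition of $J$. Thus $\mathcal H_j\subseteq\mathcal K(S^*,J)$.

The controller stabilizes $\hat M$. For $i\in J$, the closed-loop trajectory of $\hat M$ from $(e_i,0)$ therefore converges to zero, and its pairs lie in $\mathcal H_i=\mathcal H_j$. Hence $J$ is removable from $S^*$, a contradiction.

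By the definition of $\mathcal I$, Step 4 implies (5). ∎

### D. Complexity and proofs of the theorems

**Lemma 13.** *If $\mathcal D$, $M^0$, the $E_i$, and the $\varepsilon_i$ are rational, then (5) can be decided in polynomial time.*

*Proof.* The least-squares estimate $\hat M$, the numbers $\rho_i^2$, and all subspaces $\mathcal K(S,J)$ have rational descriptions of polynomial size.

To find a removable subset of $S$, start with $J=S$ and repeatedly delete from $J$ the indices $j$ with $e_j\notin\mathcal V(\mathcal K(S,J))$. Since $\mathcal K(S,J)$ increases with $J$, no element of a removable set is ever deleted. The process ends with the largest removable set, or with $\varnothing$ if there is none. Hence $S^*$ is found with $O(n^3)$ tests of the form $e_j\in\mathcal V(\mathcal K)$.

For such a test, let $\mathcal W_t$ be the set of states from which some input keeps the first $t$ pairs in $\mathcal K$. These subspaces decrease and are stationary from $t=n$ on. So $\mathcal W=\mathcal W_n$ is obtained from one system of linear equations. The subspace
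$$\mathcal G=\{(x,u)\in\mathcal K\mid x\in\mathcal W,\ \hat Ax+\hat Bu\in\mathcal W\}$$
projects onto $\mathcal W$. Write it as $\{(x,K_0x+N\nu)\mid x\in\mathcal W,\ \nu\text{ arbitrary}\}$.

The trajectories that stay in $\mathcal K$ are exactly those of the pair $(A_0,B_0)=(\hat A+\hat BK_0,\hat BN)$ on $\mathcal W$. Hence $e_j\in\mathcal V(\mathcal K)$ if and only if $e_j\in\mathcal W$ and the monic polynomial $p$ of least degree with $p(A_0)e_j\in\mathcal R(A_0,B_0)$ has all its roots in the open unit disc. This is decided by rational linear algebra and, after a Cayley transform, by the signs of Hurwitz determinants.

Each test starts from the original rational data, so the sizes of the numbers do not accumulate. The final inclusion in (5) is a rank test. ∎

*Proof of Theorem 7.* Proposition 9 gives (c)⇒(a), and (a)⇒(b) is clear. For (b)⇒(c), Lemma 10 allows us to choose $\hat M\in\Sigma(0)\cap\Sigma_{\rm prop}$, and Proposition 11 applies. ∎

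*Proof of Theorem 6.* For noise-free data, $\Sigma(\tau)=\Sigma_{\mathcal D}\cap\Sigma_{\rm str}$ for every $\tau$, and this set contains $M_{\rm true}\in\Sigma_{\rm prop}$. Apply Theorem 7 and Lemma 13. ∎

The proofs give somewhat more than was stated.

**Remark 14.** Suppose that certain entries are also known to be nonzero, as for the pattern matrices of [12]. Intersecting $\Sigma_{\rm prop}$ with this condition preserves openness and Lemma 12. Hence Theorems 6 and 7 hold for the smaller set, with the same test.

**Remark 15.** For noise-free data, we used only that the consistent systems form a set $\hat M+\sum_{i=1}^qb_i\mathcal N_i$, where the $\mathcal N_i$ are spaces of row vectors and the $b_i$ span $\mathbb R^n$. The equivalences of Theorem 6 hold for any such set, with $b_i$ in place of $e_i$, and with $\mathcal K_i=\mathcal L_i$ the subspace annihilated by $\mathcal N_i$. Spanning can be arranged by adding vectors with $\mathcal N_i=\{0\}$. This covers the two-sided constraints $S_\ell MS_r=Q$ of [7], by [7, Eq. (24)].

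## IV. Equal Entries as Prior Knowledge

In $\Sigma_{\rm str}$, different rows have independent parameters. We now show that no comparable theory exists without some such restriction.

Call a set $\Sigma_{\rm tie}\subseteq\mathcal M$ *tied* if each entry of its members is either a given integer or one of several free real parameters, and each parameter occupies at most two entries. Recall that $\exists\mathbb R$ is the class of problems that reduce in polynomial time to the real solvability of polynomial equations with integer coefficients. It contains NP [13].

**Theorem 16.** *Fix $\Sigma_{\rm prop}\in\{\mathcal M,\Sigma_{\rm cont},\Sigma_{\rm stab}\}$. Given noise-free rational data and a tied set, let $\Sigma_{\rm pk}=\Sigma_{\rm tie}\cap\Sigma_{\rm prop}$. Then:*

*(a) Deciding $\Sigma_{\rm pk}$-informativity for stabilization is $\exists\mathbb R$-hard.*

*(b) No algorithm decides $\Sigma_{\rm pk}$-informativity for dynamic stabilization.*

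We need two lemmas. Put $\zeta=z^{-1}$, and let $\mathbb S$ be the ring of real rational functions of $\zeta$ without poles in the closed unit disc. These are the transfer functions of stable causal systems. Consider equations
$$\alpha_k(1,\zeta,y)\,\beta_k(1,\zeta,y)=\gamma_k(1,\zeta,y),\qquad k\in[q],\tag{12}$$
in unknowns $y=(y_1,\dots,y_N)$, where $\alpha_k,\beta_k,\gamma_k$ are linear forms with integer coefficients. By introducing unknowns for intermediate products, every system of polynomial equations over $\mathbb Z[\zeta]$ can be put in this form. For equations over $\mathbb Z$, this takes polynomial time and the forms do not involve $\zeta$.

**Lemma 17.** *From (12), one can construct in polynomial time a tied set that is stabilized by one controller (1) if and only if (12) has a solution in $\mathbb S^N$. If the forms do not involve $\zeta$, the set is stabilized by one gain if and only if (12) has a real solution.*

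*Proof.* Take inputs $u\in\mathbb R^N$ and $\nu\in\mathbb R^q$, parameters $\theta_k,\phi_k,\psi_k$, and the state equations
$$\begin{aligned}
&h^+=\textstyle\sum_k\psi_kr_k,\qquad f^+=h,\\
&a_k^+=\alpha_k(h,f,u),\qquad b_k^+=\beta_k(h,f,u),\qquad c_k^+=\gamma_k(h,f,u),\\
&(b_k')^+=-b_k,\qquad (c_k')^+=-c_k,\\
&p_k^+=\theta_kf+\phi_ka_k,\qquad r_k^+=\nu_k+\theta_kb_k'+\phi_kc_k' .
\end{aligned}$$
This set is tied. For $\psi=0$, start the closed loop with $h=1$ and all other states zero. Denote the generating function $\sum_ts(t)\zeta^t$ of a signal $s$ by $\tilde s$. Put $y=\tilde u$, and evaluate the forms at $(1,\zeta,y)$. Then
$$\tilde h=1,\quad \tilde f=\zeta,\quad \tilde a_k=\zeta\alpha_k,\quad \tilde b_k'=-\zeta^2\beta_k,\quad \tilde c_k'=-\zeta^2\gamma_k,\quad \tilde p_k=\zeta^2(\theta_k+\phi_k\alpha_k).\tag{13}$$

Suppose first that $y\in\mathbb S^N$ solves (12). Use stable realizations of the filters $\tilde u=y\tilde h$ and $\tilde\nu_k=\beta_k\tilde p_k$. For $\psi=0$, the closed loop is a cascade of delays and stable filters, so it is Schur. By (13),
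$$\tilde r_k=\zeta^3\phi_k(\alpha_k\beta_k-\gamma_k)=0 .$$
By (10), the characteristic polynomial does not depend on $\psi$. Hence the controller stabilizes the whole set. It is a gain if $y$ is constant and the forms do not involve $\zeta$.

Conversely, suppose that a controller stabilizes the whole set. Applying $(*)$ to the parameter $\psi_k$ shows that $\tilde r_k=0$ for all $\theta$ and $\phi$. Differentiate this identity with respect to $\theta_k$ and $\phi_k$ at $\theta=\phi=0$. By (9),
$$H_{r_kp_k}\tilde f+H_{r_kr_k}\tilde b_k'=0,\qquad H_{r_kp_k}\tilde a_k+H_{r_kr_k}\tilde c_k'=0,$$
where the subscripts indicate the row and column of $H$. Substituting (13) and eliminating $H_{r_kp_k}$ gives
$$\zeta^2H_{r_kr_k}(\alpha_k\beta_k-\gamma_k)=0 .$$
The series $H_{r_kr_k}$ starts with $\zeta$ and is thus nonzero. Hence the response $y=\tilde u$ at $\theta=\phi=0$ solves (12). It lies in $\mathbb S^N$ because the closed loop is Schur. If the forms do not involve $\zeta$, then the value of $y$ at $\zeta=0$ is a real solution. ∎

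**Lemma 18.** *No algorithm decides whether (12) has a solution in $\mathbb S^N$.*

*Proof.* Denef [14] proved that no algorithm decides whether a polynomial equation with coefficients in $\mathbb Z[\zeta]$ has a solution in the field $\mathbb R(\zeta)$. This field is the fraction field of $\mathbb S$. So such an equation is solvable if and only if its homogenization has a solution in $\mathbb S$ whose homogenizing variable $y_0$ is nonzero.

We express $y_0\ne0$ by an equation, using a standard device (see [15]). We claim that $y_0\in\mathbb S$ is nonzero if and only if there are $a,b,c\in\mathbb S$ with
$$y_0c=(1+\zeta a)\big(1+(2\zeta-1)b\big).$$
The factors on the right equal $1$ at $\zeta=0$ and at $\zeta=1/2$, respectively. So the equation forces $y_0\ne0$.

Conversely, write $y_0=\zeta^jg/d$ with polynomials $g,d$ and $g(0)\ne0$. Define polynomials $a,b,c$ by
$$1+\zeta a=g/g(0),\qquad 1+(2\zeta-1)b=(2\zeta)^j,\qquad c=2^jd/g(0).$$
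They satisfy the equation. Denef's problem is thereby reduced to (12). ∎

*Proof of Theorem 16.* Take the tied set of Lemma 17. Append one input for each state, with a diagonal input matrix of new free parameters. The enlarged set is tied. It can be stabilized, by a gain or by a controller (1), if and only if the original set can: in one direction leave the new inputs at zero, and in the other set the new parameters to zero.

Controllable systems are dense in the enlarged set. If a controller stabilizes all of them, then the coefficients of the closed-loop characteristic polynomial are bounded polynomials in the parameters, and hence constant. The controller then stabilizes the whole set. Thus the three choices of $\Sigma_{\rm prop}$ give the same problem.

Finally, take data that are identically zero, so that $\Sigma_{\mathcal D}=\mathcal M$. Statement (a) follows from Lemma 17, and (b) follows from Lemmas 17 and 18. ∎

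## V. Example: The Number of Samples for a Network

We illustrate the test on networks in which each node has its own input, so that $B=I$ is known. Draw an arc $j\to i$ if the entry $A_{ij}$ is unknown. Then $s_i$ is the in-degree of node $i$. Loops count as cycles. All these systems are controllable, so $\Sigma_{\rm prop}$ plays no role.

Assume that every square submatrix of $X_-$ is nonsingular. This holds for generic inputs if $x(0)$ has no zero entry. Noise-free data then identify the network if and only if $s_i\le T$ for *all* nodes. Stabilization needs less.

**Corollary 19.** *Under these assumptions, the following statements hold:*

*(a) Noise-free data are informative for stabilization if and only if every directed cycle contains a node with $s_i\le T$.*

*(b) If all $\rho_i$ are positive, the data pass the elimination test if and only if every node on a directed cycle has $s_i\le T$.*

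*Proof.* The subspaces $\mathcal K(S,J)$ do not constrain $u$, and any state can be sent to zero in one step. So $e_j\in\mathcal V(\mathcal K(S,J))$ if and only if $(e_j,0)\in\mathcal K(S,J)$.

Call node $i$ *heavy* if $s_i>T$. We have $(e_j,0)\notin\ker E_i$ exactly when $j\to i$. By the assumption on $X_-$, we have $(e_j,0)\notin\mathcal K_i$ exactly when $j\to i$ and $i$ is heavy.

(a) A node is removable if and only if it has no arc to a remaining heavy node. All nodes can be removed in this way if and only if there is no cycle of heavy nodes.

(b) A set $J$ is removable from $S$ if and only if every arc from $J$ into $S$ ends at a non-heavy node of $J$. The first removed set that meets a given cycle must therefore contain the whole cycle, and the cycle has no heavy node. Conversely, suppose that no heavy node lies on a cycle. In the graph induced on any nonempty $S$, a strongly connected component without outgoing arcs is then removable. ∎

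Consider a star with $n\ge4$ nodes. Each leaf has a loop and is coupled to the hub in both directions, and the hub has no loop. The graph is strongly connected, the leaves have in-degree $2$, and the hub has in-degree $n-1$.

| Goal | Samples needed |
|---|---|
| Stabilization, ignoring the pattern of $A$ | $n$ |
| Identification, using the pattern | $n-1$ |
| Stabilization, using the pattern, noise-free data | $2$ |
| Stabilization, using the pattern, small noise in all rows | $n-1$ |

Here the saving is lost under noise, whereas in Example 3 it is kept. Theorem 7 distinguishes the two situations.

## VI. Conclusions

We have characterized the noise-free data that suffice for stabilization when an arbitrary set of entries of the system matrices is known, with or without knowledge of controllability or stabilizability. The characterization is an elimination test that runs in polynomial time. It applies equally to static and dynamic linear time-invariant controllers, and it yields a gain through LMIs. For noisy data, the test decides whether any positive level of uncertainty can be tolerated. If unknown entries may be tied in pairs, the static problem becomes $\exists\mathbb R$-hard and the dynamic problem becomes undecidable.

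For noisy data, the LMIs give only a lower bound on the largest tolerable noise level, and we have not determined its exact value. It also remains to be understood what time-varying linear controllers can achieve when the test fails.
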